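\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\def\qed{\hfill$\Box$}
\newcommand{\RL}{{\mathbb R}}
\newcommand{\IN}{{\mathbb Z}}
\newcommand{\DN}{\mbox{\rm DN}}
\newcommand{\NN}{{\cal N}}
\newcommand{\tv}{d_{\rm TV}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Cov}{\mathop{\rm Cov}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent{\em #1}}

\title{Entropy and Normal Approximation on the Integer Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_n$ be a sum of independent, not necessarily identically distributed,
random vectors in $\IN^d$, and let $\DN(\mu,\Sigma)$ be the normal
distribution with the same mean and covariance, rounded to the lattice.
Two approximation inequalities are proved, both with absolute constants.
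The first is a total variation bound under three moments. It removes the
factor $\log n$ from the bound of Barbour, Luczak and Xia and lowers the
power of $d$. The second is a Berry--Esseen inequality in relative entropy,
$$D(P_{S_n}\|\DN(\mu,\Sigma))\leq C\,(1+\|M\|)\sum_{a=1}^d\frac{1}{s_a},$$
where $M$ is a matrix of truncated fourth moments and $s_a$ is the total
overlap of the summands with their unit shifts in direction $a$. Under
standard regularity conditions it gives the rate $d^2/n$ in relative entropy
and $d/\sqrt n$ in total variation, where the earlier bound was
$d^4(\log n)/\sqrt n$. Both rates are shown to be optimal, so $n\gg d^2$ is
the exact worst-case condition for discretized normal approximation. The
proofs rest on representing score functions of sums as conditional
expectations, and on a discrete Fisher information that satisfies Stam's
inequality even for distributions of bounded support.
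\end{abstract}

{\bf Keywords: } Discretized normal approximation, high-dimensional central
limit theorem, relative entropy, total variation, discrete Fisher
information, de Bruijn identity

\section{Introduction}

Let $X_1,X_2,\ldots,X_n$ be independent random vectors in $\IN^d$ with finite
second moments, and suppose that their sum
$$S_n=X_1+X_2+\cdots+X_n$$
has mean $\mu$ and covariance matrix $\Sigma$. Write $\DN(\mu,\Sigma)$ for the
law of a normal $\NN(\mu,\Sigma)$ vector rounded to the nearest lattice
point. One expects $S_n$ and $\DN(\mu,\Sigma)$ to give nearly the same
probability to {\em every} subset of $\IN^d$, provided that:
\begin{itemize}
\item[$(a)$] Each summand is small compared with the sum.
\item[$(b)$] The summands are not concentrated near cosets of a proper
sublattice.
\item[$(c)$] The dimension $d$ is not too large compared with $n$.
\end{itemize}
For $d=1$ this is well understood; see \cite[Ch.~7]{CGS}. In higher
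dimensions, the best general bound we know of is that of Barbour, Luczak and
Xia \cite{BLX}. It leaves two questions open: whether its factor $\log n$ is
needed, and what the correct form of $(c)$ is. Here we answer both, by
adapting the method that Kontoyiannis, Harremo\"es and Johnson \cite{KHJ}
introduced for Poisson approximation.

Let $e_1,\ldots,e_d$ be the standard basis. As in \cite{BLX}, condition $(b)$
is measured by the overlaps of the summands with their unit shifts. We set
$$u_{ia}=1-\tv(X_i,X_i+e_a),\qquad s_a=\sum_{i=1}^nu_{ia},\qquad
\kappa=\sum_{a=1}^d\frac{1}{s_a},$$
and assume throughout that $\kappa<\infty$. This implies that $\Sigma$ is
invertible. The letters $C,c$ denote positive absolute constants, which may
change from line to line. In Section~\ref{s:tv} we prove:

\head{Proposition 1. Normal Approximation in Total Variation}:
If $\gamma=\sup_{|\theta|=1}\sum_{i=1}^nE|\ip{\theta}{X_i-EX_i}|^3$, then
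\begin{equation}
\tv(P_{S_n},\DN(\mu,\Sigma))\leq C\big(\gamma\,\kappa^{3/2}+\kappa^{1/2}\big).
\label{eq:prop1}
\end{equation}

Here $\tv(P,Q)=\sup_A|P(A)-Q(A)|$, and $P_X$ is the law of $X$. We write
$D(P\|Q)=\int\log\frac{dP}{dQ}\,dP$ for relative entropy, $H$ for entropy and
$h$ for differential entropy, all with natural logarithms. For matrices,
$\|\cdot\|$ is the operator norm and $\preceq$ is the positive semidefinite
order.

To compare (\ref{eq:prop1}) with earlier work, call the sum {\em regular} if
the overlaps $u_{ia}$ and the eigenvalues of $\Sigma/n$ lie between fixed
positive constants. Then $\kappa$ is of order $d/n$. With
$L=(\tr\Sigma)^{-3/2}\sum_iE|X_i-EX_i|^3$, the bound of
\cite[Theorem~4.2]{BLX} for regular sums is of order
\begin{equation}
d^{7/2}\big(L+\sqrt{d/n}\,\big)\log n,
\label{eq:blx}
\end{equation}
while (\ref{eq:prop1}) is at most of order $d^3L+\sqrt{d/n}$.

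The power of $d$ in Proposition~1 is still too large. The correct one comes
from a bound in relative entropy, which is our main result and is proved in
Section~\ref{s:re}.

\head{Theorem 1. Normal Approximation in Relative Entropy}:
Let $\Delta_i=X_i'-X_i$, where $X_i'$ is an independent copy of $X_i$, and let
$$M=\sum_{i=1}^nE\Big[\min\big\{1,\Delta_i^T\Sigma^{-1}\Delta_i\big\}\,
\Delta_i\Delta_i^T\Big].$$
Then
\begin{equation}
D(P_{S_n}\|\DN(\mu,\Sigma))\leq C\,(1+\|M\|)\,\kappa,
\label{eq:main}
\end{equation}
and the same bound holds for $|H(S_n)-\frac12\log\det(2\pi e\Sigma)|$.

\medskip

Suppose the sum is regular, and that either $|X_i-EX_i|^2=O(d)$ or the
one-dimensional projections of the $X_i-EX_i$ have bounded fourth moments.
Then $\|M\|=O(d)$. Together with Pinsker's inequality $2\tv^2\leq D$,
Theorem~1 gives
\begin{equation}
D(P_{S_n}\|\DN(\mu,\Sigma))=O\Big(\frac{d^2}{n}\Big),\qquad
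\tv(P_{S_n},\DN(\mu,\Sigma))=O\Big(\frac{d}{\sqrt n}\Big),
\label{eq:rates}
\end{equation}
whereas (\ref{eq:blx}) is never smaller than $d^4(\log n)/\sqrt n$. The
required number of summands therefore drops from more than $d^8$ to $d^2$.
Example~2 shows that, among regular sums with $\|M\|=O(d)$, neither estimate
in (\ref{eq:rates}) can be improved. For small overlaps, Theorem~1 has the
same dependence $s_a^{-1/2}$ in total variation as \cite{BLX}, while
Proposition~1 has the weaker dependence $s_a^{-3/2}$.

Theorem~1 also has a maximum entropy reading. No lattice distribution with
covariance $\Sigma$ has entropy above $\frac12\log\det(2\pi e(\Sigma+I/12))$.
For the sums in (\ref{eq:rates}), the entropy per coordinate is within
$O(d/n)$ of this limit. In one dimension, convergence of the entropy of
i.i.d.\ lattice sums was proved by Gavalakis and Kontoyiannis \cite{GK},
following Barron's theorem \cite{barron} for densities. Theorem~1 makes this
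convergence quantitative in every dimension.

Entropic Berry--Esseen bounds for summands with densities appear in
\cite{BCG,EMZ,DWX}, and the rate $d/\sqrt n$ is known in the quadratic
Wasserstein distance \cite{zhai,EMZ,bonis}. These results do not give
(\ref{eq:rates}). Discretized normal approximation has also been studied for
sums of categorical vectors \cite{VV,DDKT,DKS} and under local dependence
\cite{BX}; we treat independent summands only. For a recent application of the
bound of \cite{BLX}, see \cite{kurauskas}.

From \cite{KHJ} we take the plan of the proof: choose a discrete score that
is finite on bounded supports, write the score of a sum as a conditional
expectation, use orthogonality, and then pass to relative entropy. Its
continuous ancestor is \cite{stam,blachman}. Estimating the integrand of de
Bruijn's identity through Stein identities goes back to Nourdin, Peccati and
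Swan \cite{NPS}. Bonis \cite{bonis} did this with exchangeable pairs, and the
use of their symmetry to gain an order in a Taylor expansion appears in
\cite{bonis,FK}. Our additional step is to move three derivatives onto three
independent parts of the sum, and to estimate the result in a way that
involves only the {\em trace} of their Fisher information. That trace is what
the overlaps control.

\section{General Bounds in Total Variation}
\label{s:tv}

We begin with the discrete Fisher information used in both proofs. Let $X$
have mass function $P$ on $\IN^d$. Let $B$ be an independent fair bit, and put
$\sigma=2B-1$. Define the {\em score} of $X$ in direction $a$ by
$$\rho_X(x)=E[\sigma\mid X+Be_a=x]=\frac{P(x-e_a)-P(x)}{P(x-e_a)+P(x)},$$
and the corresponding {\em Fisher information} by
$$K_a(X)=E[\rho_X(X+Be_a)^2]
=\frac12\sum_x\frac{(P(x-e_a)-P(x))^2}{P(x-e_a)+P(x)},$$
with $0/0=0$. Up to a constant, this is the triangular discrimination between
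$X$ and $X+e_a$. Clearly $0<K_a(X)\leq\tv(X,X+e_a)$. Hence
$$F_a(X):=\frac{1}{K_a(X)}-1\quad\mbox{satisfies}\quad F_a(X_i)\geq u_{ia}.$$
Other discrete Fisher informations are studied in \cite{JM,KHJ,BG}. The
following is the analog, for $K_a$, of the convolution lemma and
Proposition~3 of \cite{KHJ}.

\head{Proposition 2. Stam and Cram\'er--Rao Inequalities}:
For independent $X_1,\ldots,X_n$ and each $a$,
$$F_a(S_n)\geq\sum_{i=1}^nF_a(X_i),\qquad\mbox{and}\qquad
F_a(S_n)\,\theta_a^2\leq4\,\theta^T\Sigma\theta\quad\mbox{for all }\theta\in\RL^d.$$

\head{Proof. }
Write $T=S_n+Be_a$, $k_i=K_a(X_i)$ and $r_i=\rho_{X_i}(X_i+Be_a)$. Now $r_i$
is the conditional expectation of $\sigma$ given $X_i+Be_a$ and
$(X_j)_{j\neq i}$, and these variables determine $T$. Therefore
$E[r_i|T]=E[\sigma|T]=\rho_{S_n}(T)$. Since $Er_i=0$ and $E[r_i\sigma]=k_i$,
we also have $E[r_i|B]=k_i\sigma$.

Given $B$, the variables $r_i-k_i\sigma$ are thus centered and independent.
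So they are orthogonal to each other and to $\sigma$, and their second
moments are $k_i-k_i^2$. With $F=\sum_iF_a(X_i)$, it follows that
$Y=\sigma+\sum_i(r_i-k_i\sigma)/k_i$ satisfies
$$E[Y|T]=(1+F)\rho_{S_n}(T),\qquad E[Y^2]=1+F.$$
Jensen's inequality gives $K_a(S_n)\leq1/(1+F)$, which is the first claim.

For the second, note that
$\theta_a=2E[\sigma\ip{\theta}{T}]=2E[\rho_{S_n}(T)\ip{\theta}{T-ET}]$.
By Cauchy--Schwarz,
$\theta_a^2\leq K_a(S_n)(4\theta^T\Sigma\theta+\theta_a^2)$, and we rearrange.
\qed

\medskip

In particular, $\Sigma$ is invertible. Since
$(\Sigma^{-1})_{aa}=\sup_{\theta\neq0}\theta_a^2/\theta^T\Sigma\theta$, we obtain
\begin{equation}
\sum_aK_a(S_n)\leq\kappa,\qquad\tr\Sigma^{-1}\leq4\kappa.
\label{eq:basic}
\end{equation}

We also need some standard facts about densities. If $W$ has a $C^1$ density
$p$, its score is $\psi=\nabla\log p\,(W)$ and its Fisher information matrix
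is $J(W)=E[\psi\psi^T]$. When this is finite, $E\nabla f(W)=-E[\psi f(W)]$ for
smooth, compactly supported $f$, and $J(W)\succeq\Cov(W)^{-1}$. For $W'$
independent of $W$, the score of $W+W'$ is $E[\psi|W+W']$, so
$J(W+W')\preceq J(W)$. Finally, if $W_1,W_2,W_3$ are independent with scores
$\psi_1,\psi_2,\psi_3$, one integration by parts in each of them gives
\begin{equation}
E\,\partial_v^3f(x+W_1+W_2+W_3)
=-E\Big[f(x+W_1+W_2+W_3)\prod_{l=1}^3\ip{v}{\psi_l}\Big],
\label{eq:ibp}
\end{equation}
where $\partial_v$ is the derivative in direction $v$.

To connect the two kinds of Fisher information, let $U_1,\ldots,U_{12}$ be
uniform on $[-\frac12,\frac12]^d$, independent of each other and of the $X_i$.
Put $V_j=U_{3j-2}+U_{3j-1}+U_{3j}$ and $V=V_1+\cdots+V_4$, so that $\Cov(V)=I$.

\head{Proposition 3. Splitting and Smoothing}:
There is a partition $A_1,\ldots,A_4$ of $\{1,\ldots,n\}$ such that the vectors
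$W_j=V_j+\sum_{i\in A_j}X_i$ have $C^1$ densities, and
$J=\sum_{j=1}^4J(W_j)$ satisfies $\tr J\leq256\,\kappa$.

\head{Proof. }
First we show that, for any lattice vector $X$ independent of $V_1$,
\begin{equation}
J(X+V_1)_{aa}\leq16K_a(X).
\label{eq:spline}
\end{equation}
Let $b_2(z)=(1-|z|)_+$ and $b_3$ be the densities of the sums of two and of
three uniforms on $[-\frac12,\frac12]$. Then
$$b_3'(z)=b_2(z+{\textstyle\frac12})-b_2(z-{\textstyle\frac12}),\qquad
b_3(z\pm{\textstyle\frac12})\geq b_3(|z|+{\textstyle\frac12})
={\textstyle\frac12}b_2(z)^2.$$
Fix $y\in\RL^d$, and write $z_x=y_a-x_a+\frac12$,
$\pi_x=\prod_{m\neq a}b_3(y_m-x_m)$ and $P'(x)=P(x-e_a)$. The density $p$ of
$X+V_1$ is $C^1$, and
\begin{align*}
\partial_ap(y)&=\sum_x(P(x)-P'(x))\,b_2(z_x)\pi_x,\\
p(y)&=\frac12\sum_x\big[P(x)b_3(z_x-{\textstyle\frac12})
+P'(x)b_3(z_x+{\textstyle\frac12})\big]\pi_x
\;\geq\;\frac14\sum_x(P(x)+P'(x))\,b_2(z_x)^2\pi_x.
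\end{align*}
By Cauchy--Schwarz,
$$\frac{(\partial_ap(y))^2}{p(y)}\leq
4\sum_x\frac{(P(x)-P'(x))^2}{P(x)+P'(x)}\,1_{\{|z_x|<1\}}\pi_x,$$
and integrating over $y$ gives (\ref{eq:spline}).

Now assign each index independently to a uniformly random class, and let
$s_{aj}=\sum_{i\in A_j}u_{ia}$. By (\ref{eq:spline}) and Proposition~2,
$J(W_j)_{aa}\leq16/(1+s_{aj})$. Since $1-e^{-zu}\geq u(1-e^{-z})$ for
$u\in[0,1]$,
$$E\frac{1}{1+s_{aj}}
=\int_0^\infty e^{-z}\prod_i\Big(1-\frac{1-e^{-zu_{ia}}}{4}\Big)dz
\leq\int_0^\infty e^{-z}e^{-s_a(1-e^{-z})/4}dz\leq\frac{4}{s_a}.$$
Summing over $a$ and $j$, the average of $\tr J$ over partitions is at most
$256\kappa$. \qed

\head{Proof of Proposition 1. }
We may assume $\kappa\leq1$ and $\gamma<\infty$. Let $v$ be $V$ rounded to the
lattice, so that $S_n+V$ rounds to $S_n+v$. Rounding does not increase total
variation, so the left side of (\ref{eq:prop1}) is at most
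\begin{equation}
\tv(S_n,S_n+v)+\tv(P_{S_n+V},\NN(\mu,\Sigma+I))
+\tv(\NN(\mu,\Sigma+I),\NN(\mu,\Sigma)).
\label{eq:three}
\end{equation}
The last term is at most $\sqrt\kappa$, by Pinsker's inequality,
(\ref{eq:basic}), and the bound
$D(\NN(\mu,\Sigma)\|\NN(\mu,\Sigma+I))\leq\frac12\tr\Sigma^{-1}$.

For the first term, let $g$ be the square root of the mass function of $S_n$.
The coordinates of $v$ are independent, symmetric and bounded by 6. Hence, for
$\omega\in[-\pi,\pi]^d$,
$$E|e^{i\ip{\omega}{v}}-1|^2\leq36|\omega|^2\leq C\sum_a|e^{i\omega_a}-1|^2.$$
Bounding total variation by Hellinger distance and using Parseval's identity,
$$\tv(S_n,S_n+v)^2\leq E\|g(\cdot-v)-g\|_2^2\leq C\sum_a\|g(\cdot-e_a)-g\|_2^2
\leq C\sum_aK_a(S_n)\leq C\kappa.$$

For the middle term we use Lindeberg's replacement argument, with the
partition and the matrix $J$ of Proposition~3. Regard $V_j$ as one more
summand of class $j$, and center all summands. Replace them one at a time,
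class by class, by independent normal vectors with the same covariances. When
a summand $Y$ of class $j$ is replaced by $Z$, the sum of each other class $l$
is either the centered $W_l$ or a normal vector with the same covariance. In
both cases its Fisher information is $\preceq J(W_l)\preceq J$.

Let $f$ be smooth and compactly supported with $|f|\leq1$, and let $\bar f(x)$
be the expectation of $f$ at $x$ plus the sum of all the other summands. By
(\ref{eq:ibp}), $|\partial_y^3\bar f|\leq(y^TJy)^{3/2}$ everywhere. By Taylor's
formula,
$$|E\bar f(Y)-E\bar f(Z)|\leq
{\textstyle\frac16}E\big[(Y^TJY)^{3/2}+(Z^TJZ)^{3/2}\big].$$
Write $J=(\tr J)\sum_mw_m\theta_m\theta_m^T$, with unit vectors $\theta_m$ and
a probability vector $(w_m)$. By convexity,
$(y^TJy)^{3/2}\leq(\tr J)^{3/2}\sum_mw_m|\ip{\theta_m}{y}|^3$. For unit
$\theta$ we have $E|\ip{\theta}{Z}|^3\leq2E|\ip{\theta}{Y}|^3$ and
$E|\ip{\theta}{V_j}|^3\leq C$. Summing over all replacements, the middle term
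of (\ref{eq:three}) is at most $C(\gamma+1)\kappa^{3/2}$. \qed

\section{Tighter Bounds in Relative Entropy}
\label{s:re}

The replacement argument adds the errors of the summands in absolute value.
Working with scores lets us add them in $L^2$, where they are largely
orthogonal. Even when the third moments of all projections are bounded,
Proposition~1 gives only $d^{3/2}/\sqrt n$ for regular sums, and orthogonality
recovers the missing factor $\sqrt d$.

\subsection{Results}

Theorem~1 follows from the next two propositions, which are proved in
Section~3.2. The first applies to the smoothed sum $S_n+V$. The second shows
that the smoothing adds little entropy.

\head{Proposition 4. Relative Entropy and the Fisher Information of Parts}:
Let $W=\sum_iY_i$ be a finite sum of independent random vectors in $\RL^d$ with
finite second moments, and let $\Gamma=\Cov(W)$. Suppose the indices are
divided into four classes, and that each class sum has a $C^1$ density with
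Fisher information $\preceq J$. If $\Delta_i=Y_i'-Y_i$, where the $Y_i'$ are
independent copies of the $Y_i$, then
$$D(P_W\|\NN(EW,\Gamma))\leq C\sum_iE\Big[(\Delta_i^TJ\Delta_i)\,
\min\big\{1,\Delta_i^T\Gamma^{-1}\Delta_i\big\}\Big].$$

\head{Proposition 5. The Cost of Smoothing}:
If $X$ is a random vector in $\IN^d$ with finite second moments, independent
of $V$, then
$$h(X+V)\leq H(X)+22\sum_aK_a(X).$$

\head{Proof of Theorem 1. }
Apply Proposition~4 to $S_n+V$, with the partition and the matrix $J$ of
Proposition~3, and with $V_j$ as one more summand of class $j$. Here
$\Gamma=\Sigma+I$, so $\Gamma^{-1}\preceq\Sigma^{-1}$, and the $X_i$ contribute
at most $\tr(JM)$ to the sum on the right. Bounding the minimum by 1, the four
$V_j$ contribute at most $2\tr J$. Therefore
$${\textstyle\frac12}\log\det(2\pi e(\Sigma+I))-h(S_n+V)
\leq C(\|M\|+2)\tr J\leq C(1+\|M\|)\kappa.$$
Combining this with Proposition~5 and (\ref{eq:basic}),
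\begin{equation}
{\textstyle\frac12}\log\det(2\pi e\Sigma)-H(S_n)\leq C(1+\|M\|)\kappa.
\label{eq:deficit}
\end{equation}
Next, $S_n+U_1$ has differential entropy $H(S_n)$ and covariance
$\Sigma+I/12$, and it rounds to $S_n$. By data processing,
$$0\leq D(P_{S_n}\|\DN(\mu,\Sigma))\leq D(P_{S_n+U_1}\|\NN(\mu,\Sigma))
={\textstyle\frac12}\log\det(2\pi e\Sigma)-H(S_n)
+{\textstyle\frac1{24}}\tr\Sigma^{-1}.$$
Both claims now follow from (\ref{eq:deficit}) and (\ref{eq:basic}). \qed

\head{Example 1. }
Let the $X_i$ be i.i.d.\ with covariance $\Gamma$ and all overlaps at least $u$.
Put $\beta=\|E[(\Delta_1^T\Gamma^{-1}\Delta_1)\Delta_1\Delta_1^T]\|$. Then
$\|M\|\leq\beta$, and
$$D(P_{S_n}\|\DN(\mu,\Sigma))\leq\frac{C(1+\beta)d}{nu}.$$
Let $\bar X=X_1-EX_1$. If $\bar X^T\Gamma^{-1}\bar X\leq\alpha d$ almost surely,
then $\beta\leq8\alpha d\|\Gamma\|$. By Cauchy--Schwarz, the same holds if
$E\ip{\theta}{\bar X}^4\leq\alpha(\theta^T\Gamma\theta)^2$ for all $\theta$.

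\head{Example 2. }
We show that the rates in (\ref{eq:rates}) are attained. Let
$r=\lceil\sqrt d\,\rceil$ and $p=1/(4r^2)$. Let the $X_i$ be i.i.d., with
independent coordinates distributed as $r\varepsilon+B$, where $\varepsilon$ is
Bernoulli($p$) and $B$ is an independent fair bit. Then $u_{ia}\geq\frac12$ and
$\Gamma=wI$ with $w\in[\frac14,\frac12]$. The coordinates of $\Delta_1$ are
independent and symmetric, with fourth moments at most $Cr^2$, so
$\beta\leq Cd$.

Let $n$ be a multiple of $4r$, so that the common mean $m$ of the coordinates
of $S_n$ is an integer. For $n\geq Cd$, expanding the logarithm of the
characteristic function of one coordinate $S$ gives
$$Ee^{i(S-m)/\sqrt n}=\exp\Big\{-\frac w2
-i\,\frac{r(1-p)(1-2p)}{24\sqrt n}+O\Big(\frac{r^2}{n}\Big)\Big\},$$
with an absolute implied constant. Hence
$\delta=\frac12|E\sin((S-m)/\sqrt n)|\geq c\sqrt{d/n}$ when $n\geq Cd$. Under
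$\DN(\mu,\Sigma)$ the same expectation is zero, by symmetry.

Both distributions are product measures. Turn each coordinate $x$ independently
into a bit that equals 1 with probability $\frac12[1+\sin((x-m)/\sqrt n)]$.
This produces $d$ independent bits of bias $\delta$ in one case, and $d$ fair
bits in the other. These two laws have relative entropy at least
$2d\delta^2$ and total variation distance at least $c\min\{1,\delta\sqrt d\}$.
By data processing and Example~1, for all such $n$,
$$c\,\frac{d^2}{n}\leq D(P_{S_n}\|\DN(\mu,\Sigma))\leq C\,\frac{d^2}{n},\qquad
\tv(P_{S_n},\DN(\mu,\Sigma))\geq c\min\Big\{1,\frac{d}{\sqrt n}\Big\}.$$

\head{Example 3. }
Fix $d$, and let the $X_i$ be i.i.d.\ with finite variance and not supported on
a coset of a proper subgroup of $\IN^d$. The overlaps of $X_1$ may vanish.
However, each $e_a$ is a sum of differences of support points, so for some $m$
every sum of at least $m$ terms has positive overlaps. Apply Theorem~1 to sums
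over blocks of length between $m$ and $2m$. Then $\kappa=O(1/n)$, and
$\|M\|=o(n)$ by dominated convergence. Thus
$D(P_{S_n}\|\DN(\mu,\Sigma))\to0$, which for $d=1$ is the theorem of
\cite{GK}. If also $E|X_1|^{2+\eta}<\infty$ with $0<\eta\leq2$, then
$\|M\|=O(n^{1-\eta/2})$, and
$$D(P_{S_n}\|\DN(\mu,\Sigma))=O(n^{-\eta/2}).$$

\head{Example 4. }
The right side of (\ref{eq:main}) cannot be replaced by a Lyapunov ratio, even
when the overlaps are bounded below. Take $d=1$ and $X_i=rB_i'+B_i$, with
independent fair bits and a large integer $r$. The fourth-order Lyapunov ratio
is $O(1/n)$ uniformly in $r$, while Theorem~1 gives $O(r^2/n)$. If
$n\to\infty$ with $n=o(r^2)$, then $S_n$ modulo $r$ concentrates on $o(r)$
residues. The discretized normal has standard deviation of order $r\sqrt n$,
so it is asymptotically uniform modulo $r$. The total variation distance
therefore tends to 1, and the threshold $n\gg r^2$ given by Theorem~1 is exact.

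\subsection{Proofs}

We use de Bruijn's identity in the following form \cite{barron,johnson,NPS}.
Suppose $W$ has a density, mean zero and covariance $I$. Let $T=W+G$, where
$G$ is an independent $\NN(0,tI)$ vector, and let $\psi_T$ be the score of $T$.
Then
\begin{equation}
D(P_W\|\NN(0,I))=\frac12\int_0^\infty E\Big|\psi_T+\frac{T}{1+t}\Big|^2dt.
\label{eq:dB}
\end{equation}

\head{Proof of Proposition 4. }
The statement is affine invariant, so we may assume $EY_i=0$ and $\Gamma=I$.
Then $J\succeq I$ by the Cram\'er--Rao inequality. Write $q(y)=y^TJy\geq|y|^2$
and $\Gamma_i=\Cov(Y_i)$. Denote the classes by $A_1,\ldots,A_4$ and their sums
by $W_1,\ldots,W_4$.

Fix $t>0$ and write $G=G_1+\cdots+G_4$, with independent $\NN(0,\frac t4I)$
terms. Let $\psi_l$ be the score of $W_l+G_l$. It is a conditional expectation
both of the score of $W_l$ and of the score of $G_l$. Hence
\begin{equation}
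E\ip{y}{\psi_l}^2\leq\min\{q(y),\,4|y|^2/t\},\qquad y\in\RL^d.
\label{eq:two}
\end{equation}
Since $E[G|T]=-t\psi_T$, we have $T=E[W|T]-t\psi_T$. So (\ref{eq:dB}) becomes
\begin{equation}
D(P_W\|\NN(0,I))=\frac12\int_0^\infty\frac{E|R_t|^2}{(1+t)^2}\,dt,
\qquad R_t=E[W|T]+\psi_T.
\label{eq:dB2}
\end{equation}
We first represent $R_t$ as a conditional expectation, and then estimate the
second moments of its terms.

\head{Step 1: The representation. }
Let $f:\RL^d\to\RL^d$ be smooth and compactly supported, with Jacobian $Df$.
Since $Y_i'$ is centered and independent of $T$, and $\sum_i\Gamma_i=I$,
\begin{equation}
E\ip{R_t}{f(T)}=E\big[\ip{W}{f(T)}-\tr Df(T)\big]
=-\sum_iE\big[\ip{\Delta_i}{f(T)}+\tr(\Gamma_iDf(T))\big].
\label{eq:dual}
\end{equation}
Let $\chi_i$ be the indicator of $\{|\Delta_i|^2\leq t\}$, and let
$g_i(\tau)=\ip{\Delta_i}{f(T+\tau\Delta_i)}$. Exchanging $Y_i$ and $Y_i'$
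preserves the joint law, fixes $\chi_i$, and turns $g_i(\tau)$ into
$-g_i(1-\tau)$. Therefore $E[\chi_ig_i(1)]=-E[\chi_ig_i(0)]$ and
$E[\chi_ig_i'(1)]=E[\chi_ig_i'(0)]$. Substituting these into the trapezoid
formula,
$$g_i(1)-g_i(0)=\frac{g_i'(0)+g_i'(1)}{2}
-\frac12\int_0^1\tau(1-\tau)g_i'''(\tau)\,d\tau,$$
yields
\begin{equation}
-E[\chi_i\ip{\Delta_i}{f(T)}]
=\frac12E[\chi_i\Delta_i^TDf(T)\Delta_i]
-\frac14\int_0^1\tau(1-\tau)E[\chi_ig_i'''(\tau)]\,d\tau.
\label{eq:trap}
\end{equation}

Let $i\in A_j$. The vectors $G_j$ and $W_l+G_l$, $l\neq j$, are independent of
each other and of all the $Y_k,Y_k'$ with $k\in A_j$. We remove the three
derivatives in $g_i'''$ by applying (\ref{eq:ibp}) to the three vectors
$W_l+G_l$. We remove the shift $\tau\Delta_i$ by a change of measure for $G_j$,
with likelihood ratio
$$\Lambda_j(y)=\exp\{(4\ip{y}{G_j}-2|y|^2)/t\},\qquad
E[\Lambda_j(y)^2]=e^{4|y|^2/t}.$$
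The last term of (\ref{eq:trap}), including its sign, then equals
$\frac14E[h_i\ip{\Delta_i}{f(T)}]$, where
$$h_i=\chi_i\prod_{l\neq j}\ip{\Delta_i}{\psi_l}
\int_0^1\tau(1-\tau)\Lambda_j(\tau\Delta_i)\,d\tau.$$

The first-derivative terms of class $j$ in (\ref{eq:dual}) and (\ref{eq:trap})
add up to $E\tr(Q_jDf(T))$, where
$$Q_j=\sum_{i\in A_j}\big({\textstyle\frac12}\chi_i\Delta_i\Delta_i^T-\Gamma_i\big).$$
Fix any class $j'\neq j$. Integration by parts in $W_{j'}+G_{j'}$ turns this
term into $-E\ip{Q_j\psi_{j'}}{f(T)}$. Altogether,
$E\ip{R_t}{f(T)}=\sum_jE\ip{\xi_j+\eta_j+\zeta_j}{f(T)}$, with
$$\xi_j=-\sum_{i\in A_j}(1-\chi_i)\Delta_i,\qquad
\eta_j=-Q_j\psi_{j'},\qquad
\zeta_j=\frac14\sum_{i\in A_j}h_i\Delta_i.$$
These vectors are square integrable, as Step~2 shows. Since $f$ is arbitrary,
\begin{equation}
R_t=\sum_{j=1}^4E[\xi_j+\eta_j+\zeta_j\mid T].
\label{eq:proj}
\end{equation}

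\head{Step 2: Second moments. }
The terms of $\xi_j$ are independent and symmetric, so
\begin{equation}
E|\xi_j|^2=\sum_{i\in A_j}E[(1-\chi_i)|\Delta_i|^2]
\leq\sum_{i\in A_j}E[(1-\chi_i)q(\Delta_i)].
\label{eq:xi}
\end{equation}

Next, $Q_j$ is independent of $\psi_{j'}$, so $E|\eta_j|^2\leq E\tr(Q_jJQ_j)$.
Since $\Gamma_i=\frac12E[\Delta_i\Delta_i^T]$, the mean of $Q_j$ is $-N_j$, where
$N_j=\frac12\sum_{i\in A_j}E[(1-\chi_i)\Delta_i\Delta_i^T]$. We have
$0\preceq N_j\preceq I$, and hence $\tr(N_jJN_j)\leq\tr(JN_j)$. The terms of
$Q_j$ are independent, so their variances add, and
\begin{equation}
E|\eta_j|^2\leq\sum_{i\in A_j}E\Big[{\textstyle\frac12}(1-\chi_i)q(\Delta_i)
+{\textstyle\frac14}\chi_i|\Delta_i|^2q(\Delta_i)\Big].
\label{eq:eta}
\end{equation}

For $\zeta_j$, condition on the $\sigma$-field ${\cal F}$ generated by $G_j$
and the $W_l+G_l$, $l\neq j$. The vectors $h_i\Delta_i$, $i\in A_j$, are then
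independent, and
$$E\Big[\Big|\sum_{i\in A_j}h_i\Delta_i\Big|^2\,\Big|\,{\cal F}\Big]
\leq\sum_{i\in A_j}E[h_i^2|\Delta_i|^2\mid{\cal F}]
+\Big|\sum_{i\in A_j}E[h_i\Delta_i\mid{\cal F}]\Big|^2.$$
For every unit vector $\theta$ we have $\sum_iE\ip{\theta}{\Delta_i}^2=2$. By
Cauchy--Schwarz, the last term is therefore at most
$2\sum_{i\in A_j}E[h_i^2|{\cal F}]$, with no factor depending on $d$.

Given $\Delta_i$, the three scores and the integral in $h_i$ are independent.
When $\chi_i=1$, the integral has second moment at most $e^4/36$. We use the
first bound in (\ref{eq:two}) for one score and the second bound for the other
two, which gives $E[h_i^2|\Delta_i]\leq C\chi_iq(\Delta_i)|\Delta_i|^4/t^2$.
Thus
\begin{equation}
E|\zeta_j|^2\leq C\sum_{i\in A_j}
E\Big[\chi_i\,q(\Delta_i)\,(1+|\Delta_i|^2)\frac{|\Delta_i|^4}{t^2}\Big].
\label{eq:zeta}
\end{equation}

\head{Step 3: Integration. }
Put $z_i=|\Delta_i|^2$. By (\ref{eq:proj})--(\ref{eq:zeta}) and Jensen's
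inequality,
$$E|R_t|^2\leq C\sum_iE\Big[q(\Delta_i)\Big(1_{\{t<z_i\}}
+1_{\{t\geq z_i\}}\Big\{z_i+\frac{(1+z_i)z_i^2}{t^2}\Big\}\Big)\Big].$$
For $z>0$, each of the three integrals
$$\int_0^z\frac{dt}{(1+t)^2},\qquad\int_z^\infty\frac{z\,dt}{(1+t)^2},\qquad
\int_z^\infty\frac{(1+z)z^2\,dt}{t^2(1+t)^2}$$
is at most $z/(1+z)\leq\min\{1,z\}$. Substituting in (\ref{eq:dB2}) completes
the proof. \qed

\head{Proof of Proposition 5. }
We have $h(X+U_1)=H(X)$. For $2\leq m\leq12$, adding $U_m$ increases the
differential entropy by the mutual information $I(U_m;X+U_1+\cdots+U_m)$. By
data processing, this is at most $I(U';X+U+U')$, where $U,U'$ are independent
uniform vectors on $[0,1)^d$. The coordinates of $U'$ are independent, so the
chain rule gives
$$I(U';X+U+U')\leq\sum_aI\big(U_a';X+U+U'\mid(U'_b)_{b\neq a}\big)
=\sum_aI(U_a';X+U+U_a'e_a),$$
where the subscripts $a,b$ now denote coordinates. It suffices to bound each
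term by $2K_a(X)$.

The integer part of $X+U+U_a'e_a$ is $X+\varepsilon e_a$, where
$\varepsilon=\lfloor U_a+U_a'\rfloor\in\{0,1\}$. Its fractional part $\omega$
is independent of $U_a'$, and given $\omega$, the pair $(U_a',\varepsilon)$ is
independent of $X$. Hence the term equals
$I(U_a';X+\varepsilon e_a\mid\omega)$, which is at most
$I(\varepsilon;X+\varepsilon e_a\mid\omega)$.

Finally, let $\varepsilon$ be any Bernoulli($p$) variable independent of $X$,
with $0<p<1$. Write $P'=P(\cdot-e_a)$ and $Q=(1-p)P+pP'$, and note that
$Q\geq p(1-p)(P+P')$. Bounding relative entropy by the $\chi^2$ divergence,
\begin{align*}
I(\varepsilon;X+\varepsilon e_a)&=(1-p)D(P\|Q)+pD(P'\|Q)\\
&\leq p(1-p)\sum_x\frac{(P(x)-P'(x))^2}{Q(x)}\;\leq\;2K_a(X).
\end{align*}
Summing over $a$ and the eleven values of $m$ gives the result. \qed

\end{document}
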